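# Short proofs of the spectral and decay theorems for the fractional $p$-Laplacian in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pezzo and Quaas proved that the fractional $p$-Laplacian with an indefinite weight in $\mathbb R^N$ has an unbounded sequence of eigenvalues, the first of them simple. They also proved a nonexistence theorem and the sharp decay rate $|x|^{-(N+sp)/(p-1)}$ for positive solutions. We give short proofs of all five of their main theorems. One convex minimization replaces the Lusternik–Schnirelman principle and the Palais–Smale condition. Each decay bound follows from one test function, with no Moser iteration, Hölder regularity or strong minimum principle.

## 1. Introduction

### 1.1 Statements

Fix $N\ge1$, $0<s<1$ and $1<p<\infty$. Write
$$J(t)=|t|^{p-2}t,\qquad Du(x,y)=u(x)-u(y),\qquad d\nu=|x-y|^{-N-sp}\,dx\,dy,$$
$$[u]^p=\iint|Du|^p\,d\nu,\qquad E(u,\varphi)=\iint J(Du)\,D\varphi\,d\nu .$$
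Let $W=\{u\in L^p(\mathbb R^N):[u]<\infty\}$. If $sp<N$, put $p^*=Np/(N-sp)$, and let $\mathcal D\subset L^{p^*}$ be the completion of $C_c^\infty$ for $[\cdot]$.

Put $\sigma=sp/N$. Call $q\in(p,\infty)$ *admissible* if $q-p\le q\sigma$. This means $q\le p^*$ when $sp<N$, and is no restriction otherwise.

Given a weight $g$ and a function space $X$, an *eigenfunction* with *eigenvalue* $\lambda$ is a nonzero $u\in X$ such that
$$E(u,\varphi)=\lambda\int g\,J(u)\,\varphi\qquad\text{for all }\varphi\in X. \tag{1}$$
This is the weak form of $(-\Delta_p)^su=\lambda g|u|^{p-2}u$.

**Theorem A (spectrum).** *Let $g\in L^1_{\rm loc}$ with $g_+\not\equiv0$. Assume one of the following.*

* (I) *$sp<N$ and $g_+\in L^{N/sp}$. In this case put $X_0=\mathcal D$.*
* (II) *$g_+\in L^\infty$, and $\{g>-\delta\}$ has finite measure for some $\delta>0$. In this case put $X_0=W$.*

*Let $X=\{u\in X_0:\int g_-|u|^p<\infty\}$. Then there are eigenvalues*
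$$0<\lambda_1<\lambda_2\le\lambda_3\le\cdots,\qquad\lambda_n\to\infty,$$
*with eigenfunctions $u_n$ satisfying $\int g|u_n|^p=1$. Moreover,*
$$\lambda_1=\min\Big\{[u]^p:\ u\in X,\ \int g|u|^p=1\Big\},$$
*the eigenfunctions for $\lambda_1$ are the nonzero multiples of $u_1$, and one can take $u_1>0$ a.e.*

**Theorem B (decay).** *Let $q$ be admissible and $V$ measurable. Let $u\in W$ satisfy $E(u,\varphi)=\int VJ(u)\varphi$ for all $\varphi\in C_c^\infty$. Suppose that, for some $\delta,M>0$ and some ball $B$,*
$$-M\le V\le-\delta+M\big(\mathbf 1_B+|u|^{q-p}\big). \tag{2}$$
*Put $\alpha=(N+sp)/(p-1)$. Then $|u(x)|\le C(1+|x|)^{-\alpha}$ a.e. for some $C$. If $u\ge0$ and $u\not\equiv0$, then also $u(x)\ge c(1+|x|)^{-\alpha}$ a.e. for some $c>0$.*

**Theorem C (nonexistence).** *Let $sp>N$, $g\in L^\infty$ and $0<\int g\le\infty$. Then no $\lambda>0$ has a nonnegative eigenfunction in $W$.*

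### 1.2 Previous results

These statements contain the five main theorems of Del Pezzo and Quaas [DQ]. Their definition of an eigenfunction assumes $g\in L^\infty$. Under their hypotheses $X=X_0$, and by density it suffices to test (1) with $C_c^\infty$, as they do.

* **Theorem 1.1** of [DQ] assumes $sp<N$ and $g\in L^\infty\cap L^{N/sp}$. It is Theorem A(I), applied to $g$ and, for the negative eigenvalues, to $-g$.
* **Theorem 1.2** assumes $sp\ge N$ and $g=g_1-g_2$, where $0\le g_1\in L^\infty\cap L^{N_0/sp}$, $N_0>sp$ and $g_2\ge\varepsilon>0$. Then $\{g>-\varepsilon/2\}\subset\{g_1>\varepsilon/2\}$ has finite measure, so A(II) applies. The condition $g_+\not\equiv0$ is not stated there, but it is necessary for $\int g|u|^p=1$ to be possible.
* **Theorem 1.3** is Theorem C.
* **Theorem 1.4** gives the two-sided decay of $u_1$ in Theorem 1.2 when $g$ is bounded and lies below a negative constant outside a ball. It is Theorem B with $V=\lambda_1g$.
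* **Theorem 1.5** gives the same decay for positive ground states of $(-\Delta_p)^su+\mu u^{p-1}=f(u)$, with $sp<N$ and $\mu>0$. Its hypotheses imply $0\le f(t)\le\frac\mu2t^{p-1}+Mt^{q-1}$ for $t>0$, with some $q\in(p,p^*)$. It is Theorem B with $V=f(u)u^{1-p}-\mu$.

The bounds of Theorem B hold at every point for the representative of $u$ given by the upper limit of its averages over small balls. In particular they hold everywhere for the continuous representative used in [DQ].

For $sp<N$, Cui and Sun later enlarged the class of weights, and Das, Kumar and Sarkar enlarged it further; see [DKS]. The weights in A(I) belong to the class treated there. I know of no later simplification of the proofs in [DQ].

### 1.3 What is new

The contribution is the proofs.

| Step | In [DQ] | Here |
|---|---|---|
| Coercivity for $sp\ge N$ | Lifting to $\mathbb R^{N_0}$ with Dirichlet eigenfunctions | Averaging over one ball |
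| Min–max values are eigenvalues | Palais–Smale condition, Lusternik–Schnirelman principle | One convex minimization |
| Simplicity and positivity | Strong minimum principle, a quoted simplicity argument | One triangle inequality |
| Barrier | Signed asymptotic estimate, quoting [KKL] in three ranges of $p$ | One unsigned bound, proved directly |
| Upper bound | Moser iteration, Hölder regularity [IMS], comparison | One test function |
| Lower bound | Continuity, strong minimum principle, comparison | One test function |

At no extra cost, Theorem B allows critical growth and solutions that are not ground states. Its upper bound also allows sign changes.

Several ideas come from earlier work.

* The min–max over odd images of spheres is that of Drábek and Robinson [DR]. Iterative constructions of Lusternik–Schnirelman values appear in [KN]. It is well known that inverse iteration lowers the Rayleigh quotient; see [HL].
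* Inequality (3) below is the "hidden convexity" used in [FP].
* The barrier estimate follows the idea of [BV, DQ], and cancels the linear term as in [KKL].
* For linear nonlocal operators, boundedness without iteration was proved in [FJW], and for critical growth in [AJ]. Here one test function gives boundedness and sharp decay together, for every $p$.
* Inequality (6) is a form of a lemma of Savin and Valdinoci [DPV, Lemma 6.1]. Using distant mass to lift a supersolution is familiar from [IMS].
* The proof of Theorem C is that of [DQ], with the Dirichlet eigenfunctions removed.

### 1.4 Standard facts used

Besides elementary measure theory and functional analysis, we use only the following.

1. **Sobolev spaces** [DPV]. $C_c^\infty$ is dense in $W$, and $W^{1,p}\subset W\subset L^q$ continuously for admissible $q$. If $sp<N$, then $\|u\|_{p^*}\le C[u]$ on $\mathcal D$. A sequence bounded in $L^p_{\rm loc}$ with bounded seminorms $[\cdot]$ is precompact in $L^p_{\rm loc}$ (Rellich).
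2. **Uniform convexity.** A closed subspace of an $L^p$ space is reflexive. In such a space, weak convergence together with convergence of norms implies strong convergence.
3. **Borsuk–Ulam.** Every odd continuous map $\mathbb S^m\to\mathbb R^m$ has a zero.

## 2. The spectrum

Put
$$P(u)=\int g_+|u|^p,\qquad Q(u)=\int g_-|u|^p,\qquad F_\lambda(u)=[u]^p+\lambda Q(u)-\lambda P(u).$$
Let $Y=L^p(g_+dx)$, and for $u,v\in Y$ put $\ell_u(v)=\int g_+J(u)v$. Give $X$ the norm $\|u\|=([u]^p+Q(u))^{1/p}$. Note that $C_c^\infty\subset X$. Also $[u]>0$ for nonzero $u\in X$, since $X$ contains no nonzero constants.

**Lemma 1.** *$X$ is isometric to a closed subspace of an $L^p$ space, and the natural map $X\to Y$ is compact.*

*Proof.* We first show that $X\subset X_0$ continuously. This is clear in case (I). In case (II), let $S=\{g>-\delta\}$ and choose $R$ with $|B_R|=|S|+1$. Integrate $|u(x)|^p\le2^p|Du|^p+2^p|u(y)|^p$ over $y\in B_R(x)\setminus S$, a set of measure at least $1$:
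$$|u(x)|^p\le2^pR^{N+sp}\int\frac{|Du(x,y)|^p}{|x-y|^{N+sp}}\,dy+\frac{2^p}{\delta}Q(u).$$
Integrating over $x\in S$ and adding $\int_{S^c}|u|^p\le Q(u)/\delta$ gives $\|u\|_p\le C\|u\|$.

So $X=X_0\cap L^p(g_-dx)$ is complete, and $u\mapsto(Du,u)$ is the required isometry.

In both cases there is an admissible $q$ with $X\subset L^q$ and $g_+\in L^{q/(q-p)}$: take $q=p^*$ in (I), and any admissible $q$ in (II). Let $u_k\rightharpoonup0$ in $X$. Then $|u_k|^p$ is bounded in $L^{q/p}$, and tends to $0$ in $L^1_{\rm loc}$ by Rellich's theorem. Hence $|u_k|^p\rightharpoonup0$ in $L^{q/p}$, so $P(u_k)\to0$. ∎

For $\lambda>0$ let $K_\lambda=\{u\in X:P(u)=1,\ F_\lambda(u)\le0\}$. Every $u$ with $F_\lambda(u)<0$ has a positive multiple in $K_\lambda$.

**Lemma 2.** *Let $0<\mu_k\to\lambda$ and $u_k\in K_{\mu_k}$. Then $\lambda>0$, and a subsequence of $(u_k)$ converges in $Y$ to some $u\in K_\lambda$. In particular, $K_\lambda$ has compact image in $Y$.*

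*Proof.* We have $[u_k]^p\le\mu_k$ and $Q(u_k)\le1$. So a subsequence converges to some $u$, weakly in $X$ and strongly in $Y$. Then $P(u)=1$, and lower semicontinuity gives $0<[u]^p+\lambda Q(u)\le\lambda$. ∎

The next lemma takes the place of deformation theory.

**Lemma 3.** *For each $\lambda>0$ there is a continuous map $T:Y\to X$ with $T(tu)=tTu$ for all real $t$, such that*
$$F_\lambda(Tu)\le F_\lambda(u)\qquad(u\in X).$$
*Equality holds only if $u$ satisfies* (1).

*Proof.* Let $Tu$ be the unique minimizer on $X$ of the continuous, strictly convex, coercive functional
$$I_u(v)=[v]^p+\lambda Q(v)-p\lambda\,\ell_u(v).$$
Since $I_{tu}(tv)=|t|^pI_u(v)$, we have $T(tu)=tTu$.

If $u_k\to u$ in $Y$, then $\ell_{u_k}\to\ell_u$ in $X^*$. So $(Tu_k)$ is a bounded minimizing sequence for $I_u$. It therefore converges weakly to $Tu$, and $[Tu_k]^p+\lambda Q(Tu_k)\to[Tu]^p+\lambda Q(Tu)$. By uniform convexity it converges strongly.

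Convexity gives $P(v)\ge P(u)+p\,\ell_u(v-u)$, and hence
$$F_\lambda(v)-F_\lambda(u)\le I_u(v)-I_u(u).$$
For $v=Tu$ the right side is negative unless $Tu=u$. If $Tu=u$, the Euler–Lagrange equation of $I_u$ is (1). ∎

### Proof of Theorem A

Let $\Lambda_n$ be the set of $\lambda>0$ for which there is an odd continuous map
$$h:\mathbb S^{n-1}\to\{u\in X:F_\lambda(u)<0\}.$$

This set is nonempty. Choose $n$ Lebesgue points of $g$ at which $g>0$. Sufficiently concentrated bump functions $\psi_1,\dots,\psi_n$ at these points have disjoint supports and satisfy $\int g|\psi_i|^p>0$. Then $h(t)=\sum t_i\psi_i$ works for large $\lambda$.

The sets $\{F_\lambda<0\}$ increase with $\lambda$, because $F_\lambda(u)<0$ forces $P(u)>Q(u)$. Also $\Lambda_n$ is open, because the sphere is compact. So we can define $\lambda_n$ by
$$\Lambda_n=(\lambda_n,\infty).$$
Restricting $h$ to an equator gives $\lambda_n\le\lambda_{n+1}$. Lemma 2, with $\mu_k\downarrow\lambda_1$, gives $\lambda_1>0$.

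**Step 1: each $\lambda_n$ is an eigenvalue.** Let $\lambda=\lambda_n$, and let $T$ be the map of Lemma 3. Take $\mu_k=\lambda+1/k$ and odd continuous maps $h_k:\mathbb S^{n-1}\to\{F_{\mu_k}<0\}$.

Since $\lambda\notin\Lambda_n$, the odd continuous map $T\circ h_k$ cannot take all its values in $\{F_\lambda<0\}$. After rescaling, we obtain $u_k\in K_{\mu_k}$ with $F_\lambda(Tu_k)\ge0$. Lemma 2 and the continuity of $T$ give $u\in K_\lambda$ with
$$F_\lambda(Tu)\ge0\ge F_\lambda(u).$$
By Lemma 3, $u$ is an eigenfunction and $F_\lambda(u)=0$. Thus $\int g|u|^p=[u]^p/\lambda>0$, and $u$ can be normalized as stated.

**Step 2: the first eigenvalue.** Put $F=F_{\lambda_1}$. Since $\lambda_1\notin\Lambda_1$, we have $F\ge0$ on $X$. Together with Step 1, this gives the formula for $\lambda_1$. Every eigenfunction for $\lambda_1$ is a zero of $F$, by (1) with $\varphi=u$.

For $u,v\in X$ put $U=(u,v)$ and $z=|U|_p$, where $|\cdot|_p$ is the $\ell^p$ norm on $\mathbb R^2$. By the triangle inequality,
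$$\Delta(x,y):=|U(x)-U(y)|_p^p-|z(x)-z(y)|^p\ge0 .$$
It follows that $z\in X$. (In case (I), approximate $u$ and $v$ by test functions. The resulting $z_k$ lie in $W\subset\mathcal D$, are bounded in $\mathcal D$, and tend to $z$ in $L^{p^*}$. So $z\in\mathcal D$ by reflexivity.) Since $z^p=|u|^p+|v|^p$,
$$\iint\Delta\,d\nu=F(u)+F(v)-F(z)\le F(u)+F(v). \tag{3}$$

Suppose that $u,v\ne0$ and $F(u)=F(v)=0$. Then $\Delta=0$ a.e. Fix $y$ with $U(y)\ne0$ and $\Delta(\cdot,y)=0$ a.e. Since $|\cdot|_p$ is strictly convex, $U(x)$ is a nonnegative multiple of $U(y)$ for a.e. $x$. So $u$ and $v$ are proportional, and each has constant sign.

For strict positivity, let $u\ge0$ be such a function. Apply (3) with $v=t\psi$, where $\psi\in C_c^\infty$ and $t\downarrow0$:
$$\iint t^{-1}\Delta\,d\nu\le t^{p-1}F(\psi)\to0 .$$
If $u(x)=0<u(y)$, then
$$\Delta=u(y)^p-\big(u(y)-t|\psi(x)|\big)^p+O(t^p),\qquad\text{so}\qquad t^{-1}\Delta\to p\,|\psi(x)|\,u(y)^{p-1}.$$
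By Fatou's lemma, $\psi=0$ a.e. on $\{u=0\}$. As $\psi$ is arbitrary, $u>0$ a.e.

**Step 3: $\lambda_1<\lambda_2$ and $\lambda_n\to\infty$.** We claim that *if $\ell_{z_1},\dots,\ell_{z_m}$ have no common zero in $K_\lambda$, then $\lambda_{m+1}>\lambda$.*

Otherwise $\mu_k=\lambda+1/k$ lies in $\Lambda_{m+1}$, with a corresponding map $h_k$ on $\mathbb S^m$. Apply Borsuk–Ulam to $(\ell_{z_i}\circ h_k)_{i\le m}$. After rescaling, this gives a common zero in $K_{\mu_k}$. Lemma 2 then gives a common zero in $K_\lambda$, a contradiction.

By Step 2, $K_{\lambda_1}=\{\pm z\}$ for a single $z$, and $\ell_z(\pm z)=\pm1$. The claim gives $\lambda_2>\lambda_1$.

For any $\lambda\ge\lambda_1$, the open sets $\{\ell_z\ne0\}$, $z\in K_\lambda$, cover the compact image of $K_\lambda$ in $Y$. A subcover with $m$ members gives $\lambda_{m+1}>\lambda$. Hence $\lambda_n\to\infty$. ∎

## 3. Decay

### 3.1 The barrier

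With $p'=p/(p-1)$, put
$$w(x)=\big(1+|x|^{p'}\big)^{-(N+sp)/p},\qquad\text{so that}\qquad|\nabla w(x)|=\frac{\alpha|x|^{p'-1}}{1+|x|^{p'}}\,w(x)\le\alpha w(x). \tag{4}$$
Then $0<w\le1$ and $w\in W^{1,p}\subset W$. Moreover $w$ is comparable to $(1+|x|)^{-\alpha}$, so $w^{p-1}$ is comparable to the integrable function $(1+|x|)^{-N-sp}$.

**Lemma 4.** *There is $C_0=C_0(N,s,p)$ such that $|E(w,\varphi)|\le C_0\int w^{p-1}|\varphi|$ for all $\varphi\in W$.*

*Proof.* Put
$$L_\varepsilon(x)=\int_{|z|>\varepsilon}\frac{J\big(w(x+z)-w(x)\big)}{|z|^{N+sp}}\,dz .$$
By symmetry and dominated convergence, $E(w,\varphi)=-2\lim_{\varepsilon\to0}\int L_\varepsilon\varphi$. So it suffices to prove $|L_\varepsilon(x)|\le Cw(x)^{p-1}$ for $r=|x|>0$, uniformly in $\varepsilon$.

*The region $|z|<r/2$.* Let $G=|\nabla w(x)|$. Differentiating shows that the Hessian of $w$ is bounded by $CG/r$ on $B_{r/2}(x)$. Hence
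$$w(x+z)-w(x)=a+b,\qquad a=\nabla w(x)\cdot z,\qquad|b|\le CG|z|^2/r .$$
The term $J(a)$ is odd in $z$, so it contributes nothing to the integral.

With $\theta=|x\cdot z|/(|x||z|)$ we have $\theta G|z|\le|a|+|b|\le CG|z|$. The elementary inequality $|J(a+b)-J(a)|\le C(|a|+|b|)^{p-2}|b|$ therefore gives
$$|J(a+b)-J(a)|\le C(1+\theta^{p-2})\,G^{p-1}|z|^p/r .$$
Since $p-2>-1$, the factor $\theta^{p-2}$ is integrable on the unit sphere. So this region contributes at most $C(rG)^{p-1}r^{-sp}$. By (4), this is at most
$$C\min(1,r^p)\,r^{-sp}\,w(x)^{p-1}\le Cw(x)^{p-1}.$$

*The region $|z|\ge r/2$.* If $r\le1$, use $0\le1-w(y)\le C\min(1,|y|^{p'})$ at $y=x$ and at $y=x+z$. This gives $|w(x+z)-w(x)|^{p-1}\le C\min(1,|z|^p)$. So the contribution is bounded by a constant, and hence by $Cw(x)^{p-1}$.

If $r>1$, use $|w(x+z)-w(x)|^{p-1}\le w(x)^{p-1}+w(x+z)^{p-1}$. The contribution is at most
$$Cr^{-sp}w(x)^{p-1}+Cr^{-N-sp}\int w^{p-1}\le Cw(x)^{p-1}.\qquad∎$$

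Both decay bounds use the same observation. If $[u],[v]<\infty$ and $\varphi=(u-v)_+$, then
$$E(u,\varphi)-E(v,\varphi)=\iint\Gamma\,d\nu,\qquad\Gamma:=\big(J(Du)-J(Dv)\big)D\varphi\ge0, \tag{5}$$
because $J$ and $t\mapsto t_+$ are nondecreasing. The comparison principle uses only the sign of $\Gamma$. We keep a suitable part of its integral, and this replaces the regularity theory.

### 3.2 The lower bound

**Proposition 5.** *Let $u\ge0$, $u\not\equiv0$ and $[u]<\infty$. Suppose that $E(u,\varphi)\ge-M\int u^{p-1}\varphi$ for some $M>0$ and all $0\le\varphi\in W$. Then $u\ge\varepsilon w$ a.e. for some $\varepsilon>0$.*

*Proof.* Choose $a>0$ and a bounded set $S$ of positive measure on which $u\ge3a$. For $0<\varepsilon\le a$ put $v=\varepsilon w$ and $\varphi=(v-u)_+\in W$. We use (5) with $u$ and $v$ exchanged.

If $\varphi(x)>0$ and $y\in S$, then $Du\le-2a$, $Dv\ge-a$ and $D\varphi=\varphi(x)$. So
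$$\Gamma(x,y)\ge(2^{p-1}-1)a^{p-1}\varphi(x).$$
Also $\int_S|x-y|^{-N-sp}dy$ is at least a positive constant times $w(x)^{p-1}$. Hence, with $c>0$ independent of $\varepsilon$,
$$c\int w^{p-1}\varphi\le E(v,\varphi)-E(u,\varphi)\le(C_0+M)\,\varepsilon^{p-1}\int w^{p-1}\varphi .$$
The second inequality uses Lemma 4 and the fact that $u<\varepsilon w$ where $\varphi>0$. For small $\varepsilon$ this forces $\varphi=0$. ∎

### 3.3 Proof of Theorem B

By (2), $VJ(u)\in L^{p'}+L^{q'}$, so by density the equation holds for all $\varphi\in W$. The lower bound is then Proposition 5. Since $-u$ satisfies the same equation, it remains to prove that $u\le kw$ for some $k$.

By (4) there is $\rho=\rho(N,s,p)>0$ such that $|w(x)-w(y)|\le w(x)/4$ whenever $|x-y|<\rho$. For every measurable $A\subset B_\rho(x)$,
$$\int_{B_\rho(x)\setminus A}\frac{dy}{|x-y|^{N+sp}}\ge c|A|^{-\sigma}-C, \tag{6}$$
where $c,C>0$ depend only on $N,s,p$. Indeed, $\mathbb R^N\setminus A$ fills at least half of the ball of volume $2|A|$ centred at $x$, and the integral outside $B_\rho(x)$ is a constant. If $|A|=0$, both sides are infinite.

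Take $k$ so large that $kw\ge1$ on $B$, and put
$$v=kw,\qquad\varphi=(u-v)_+\in W,\qquad\omega_k=\int_{\{u>kw/4\}}u^q .$$
By dominated convergence, $\omega_k\to0$ as $k\to\infty$. We may assume $\omega_k>0$, since otherwise we are done.

Fix $x$ with $\varphi(x)>0$, and let
$$A_x=\{y\in B_\rho(x):u(y)>u(x)/2\}.$$
For $y\in A_x$ we have $u(y)>v(x)/2>v(y)/4$. So Chebyshev's inequality gives
$$|A_x|\le2^q\,\omega_k\,u(x)^{-q}.$$
For $y\in B_\rho(x)\setminus A_x$ we have
$$Du\ge\frac{u(x)}2,\qquad Dv\le\frac{v(x)}4\le\frac{u(x)}4,\qquad\varphi(y)\le\frac{\varphi(x)}2,$$
the last because $u(y)\le u(x)/2$ and $v(y)\ge v(x)/2$. For these $y$, therefore,
$$\Gamma(x,y)\ge\tfrac12\big(2^{1-p}-4^{1-p}\big)u(x)^{p-1}\varphi(x).$$
Integrate in $y$ using (6), and then in $x$:
$$\iint\Gamma\,d\nu\ge\int_{\{\varphi>0\}}\big(c_1\omega_k^{-\sigma}u^{q\sigma}-C_1\big)u^{p-1}\varphi, \tag{7}$$
where $c_1,C_1>0$ depend only on $N,s,p,q$.

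On $\{\varphi>0\}$ we have $u>v$, and hence $\mathbf 1_B\le u^{q-p}$. So (5), (2) and Lemma 4 give
$$\iint\Gamma\,d\nu\le\int_{\{\varphi>0\}}\big(C_0-\delta+2Mu^{q-p}\big)u^{p-1}\varphi<\infty. \tag{8}$$

Replacing $u(x)$ by $u(Rx)$ multiplies $\delta$ and $M$ by $R^{sp}$ and changes the ball $B$. It does not affect $C_0$, $C_1$, $c_1$ or the conclusion of the theorem. So we may assume from the start that $\delta\ge C_0+C_1+1$. Then (7) and (8) give
$$\int_{\{\varphi>0\}}\Big(1+c_1\omega_k^{-\sigma}u^{q\sigma}-2Mu^{q-p}\Big)u^{p-1}\varphi\le0 .$$
Since $0<q-p\le q\sigma$, there is a constant $K$ with $2Mt^{q-p}<1+Kt^{q\sigma}$ for all $t\ge0$. For large $k$ we have $c_1\omega_k^{-\sigma}\ge K$, so the integrand is strictly positive. Thus $\{\varphi>0\}$ is a null set, that is, $u\le kw$ a.e. ∎

## 4. Proof of Theorem C

Suppose that $0\le u\in W$ is an eigenfunction with $\lambda>0$. By Proposition 5, $u>0$ a.e.

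The function $(c,a)\mapsto c^p/a^{p-1}$ is convex and homogeneous of degree one, hence subadditive. So for $a>b>0$ and $c,d\ge0$,
$$\frac{c^p}{a^{p-1}}\le\frac{|c-d|^p}{(a-b)^{p-1}}+\frac{d^p}{b^{p-1}} .$$
Let $0\le\psi\in C_c^\infty$ and $\varphi=\psi^p(u+\varepsilon)^{1-p}\in W$. The last inequality gives Picone's inequality $J(Du)D\varphi\le|D\psi|^p$. Testing (1) with $\varphi$ and letting $\varepsilon\downarrow0$ yields
$$\lambda\int g\,\psi^p\le[\psi]^p .$$

Apply this to $\psi(x/R)$, where $0\le\psi\le1$ and $\psi(0)=1$. The right side becomes $R^{N-sp}[\psi]^p$, which tends to $0$ as $R\to\infty$. The hypothesis $\int g>0$ implies $g_-\in L^1$, so Fatou's lemma gives $\lambda\int g\le0$. This is a contradiction. ∎
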